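# Riffle shuffles with arbitrary cuts: a mixing criterion, cutoff windows and limit profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sellke, Shi and Wang found the leading order of the mixing time of riffle shuffles with a fixed number of piles and a nondegenerate limiting cut distribution. We give an explicit, non-asymptotic mixing criterion that assumes no limiting distribution and no homogeneity in time. It yields cutoff uniformly over all cut distributions with $N^{o(1)}$ piles. It also gives the total variation profile for independent random cuts on the scale $\sqrt{\log N}$. Finally, we prove that every two-pile asymmetric riffle shuffle has a bounded cutoff window, with a $\log\log N$ shift at the critical bias.

## 1. Introduction

### 1.1 Setting and previous results

A *cut* of a deck of $N$ cards is a probability vector $p=(p_1,p_2,\dots)$ with every $Np_l$ an integer. The riffle shuffle with cut $p$ splits the deck into consecutive piles of sizes $Np_l$ and interleaves them uniformly at random.

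We perform $K$ shuffles with possibly random cuts $p^1,\dots,p^K$. Given all the cuts, the interleavings are independent and uniform. Let $d(K)$ be the total variation distance between the unconditional law of the deck and the uniform law. Put $t_{\rm mix}(\varepsilon)=\min\{K:d(K)\le\varepsilon\}$.

Define
$$h_p=-\log\max_l p_l,\qquad \psi_p(q)=-\log\sum_l p_l^q .$$
For a law $\mu$ on probability vectors write $h=\mathbb E_\mu h_p$ and $\psi=\mathbb E_\mu\psi_p$. We always assume $h>0$. Let $\theta\in[3,4)$ solve $\psi(\theta)=2\psi(2)$, and set
$$\gamma=\frac{3+\theta}2,\qquad C_\mu=\frac{\gamma}{2\psi(2)},\qquad \widetilde C_\mu=\frac1h,\qquad \overline C_\mu=\max(C_\mu,\widetilde C_\mu).$$

For $\mathrm{Bin}(N,1/2)$ cuts, Bayer and Diaconis [BD] found the profile in a bounded window around $\frac32\log_2N$. For asymmetric multinomial cuts, Lalley [La] identified the "cold spot" obstruction, and Sellke [Se] proved $t_{\rm mix}\sim\overline C_\mu\log N$. The most general result known is the following.

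> **Theorem (Sellke–Shi–Wang [SSW]).** Fix the number of piles and a law $\mu$ with $h>0$. Suppose the empirical law of $(p^t,t/K)$ converges in probability to $\mu\times\mathrm{Leb}$. Then there is cutoff at time $(\overline C_\mu+o(1))\log N$.

This theorem gives no window or profile. When the cuts degenerate to a single pile, [SSW] shows only that $t_{\rm mix}/\log N\to\infty$.

To my knowledge, finer total variation results were confined to exactly solvable families. These are symmetric multinomial cuts with a random number of piles [CS], and top-$m$-to-random shuffles, whose pile sizes are $(1,\dots,1,N-m)$ [DFP, Fe]. For the separation distance, sharp results for biased and random cuts appear in [ADS, FN]. In particular, Francis and Nestoridi [FN] found a Gaussian separation profile for uniform cuts, at the later time $\approx4.66\log N$.

### 1.2 New results

Call a cut *$k$-admissible* if its largest pile has at least $N/k$ cards. Every cut with at most $k$ piles is $k$-admissible. Put
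$$H_t=\sum_{s\le t}h_{p^s},\qquad \Psi_t(q)=\sum_{s\le t}\psi_{p^s}(q),$$
$$F(m,\tau,q)=\frac{3+q}2(\log N-H_m)-\big(\Psi_\tau(q)-\Psi_m(q)\big)-2\big(\Psi_K(2)-\Psi_\tau(2)\big),$$
$$F=\max_{0\le m\le\tau\le K}\ \min_{3\le q\le4}F(m,\tau,q).$$

**Theorem 1 (mixing criterion).** There is an absolute constant $A$ with the following property. Let $N\ge3$, $k\ge2$ and $\Delta=A\log(k\log N)$. For every random sequence of $k$-admissible cuts, with arbitrary joint law,
$$\mathbb P(F\ge\Delta)-\frac A{\log N}\ \le\ d(K)\ \le\ \mathbb P(F>-\Delta)+\frac A{\log N}.$$

Theorem 1 implies the theorem of [SSW]; see Section 5.

**Theorem 2 (uniform cutoff).** Let the cuts be i.i.d. with any law $\mu$ on $k$-admissible cuts such that $h>0$. Both $\mu$ and $k$ may depend on $N$. For $0<\eta<1$ and an absolute constant $A'$,
$$d(K)\le\frac{A'}\eta\sqrt{\frac{\log k}{\log N}}\quad\text{if }K\ge(1+\eta)\overline C_\mu\log N,$$
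$$d(K)\ge1-\frac{A'}\eta\sqrt{\frac{\log k}{\log N}}\quad\text{if }K\le(1-\eta)\overline C_\mu\log N.$$

So every sequence of nontrivial cut distributions with $N^{o(1)}$ piles has cutoff, however slowly it mixes. The condition $N^{o(1)}$ is optimal. A dealer who cuts into $\lfloor N^{\alpha}\rfloor$ nearly equal piles with probability $1/N$, and otherwise does nothing, mixes after boundedly many nontrivial steps and has no cutoff (compare [CS]).

For the next theorem put
$$a_\mu=\frac1{2\psi'(\theta)},\qquad u(v)=v+a_\mu(1-hv).$$
Let $\mathcal I$ be $\{0\}$, $\{\overline C_\mu\}$ or $[0,\overline C_\mu]$ according as $C_\mu>\widetilde C_\mu$, $C_\mu<\widetilde C_\mu$ or $C_\mu=\widetilde C_\mu$. Let $(B_1,B_2,B_3)$ be a centred Brownian motion with the covariance matrix of $(\gamma h_p,\psi_p(\theta),2\psi_p(2))$ under $\mu$. Define
$$\xi=\frac{\overline C_\mu}\gamma\max_{v\in\mathcal I}\Big\{B_1(v)+B_2(u(v))-B_2(v)+B_3(\overline C_\mu)-B_3(u(v))\Big\}.$$

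**Theorem 3 (profile).** Fix a law $\mu$ on probability vectors with $k$ entries, with $h>0$. Let the cuts be i.i.d., with a law on such vectors at Wasserstein-1 distance $o((\log N)^{-1/2})$ from $\mu$. Then for every $s$ with $\mathbb P(\xi=s)=0$,
$$d\big(\lfloor\overline C_\mu\log N+s\sqrt{\log N}\rfloor\big)\longrightarrow\mathbb P(\xi>s).$$
If $C_\mu\ne\widetilde C_\mu$, then $\xi$ is a centred Gaussian, and
$$\operatorname{Var}\xi=\begin{cases}\dfrac{a_\mu\operatorname{Var}\psi_p(\theta)+4(C_\mu-a_\mu)\operatorname{Var}\psi_p(2)}{4\psi(2)^2},&C_\mu>\widetilde C_\mu,\\[3mm] h^{-3}\operatorname{Var}h_p,&C_\mu<\widetilde C_\mu.\end{cases}$$

A uniformly random cut into two piles has $\psi(2)=2-\pi/2$ and $h=1-\log2$, so it falls in the first case. Numerically $C_\mu\approx3.61$ and $\operatorname{Var}\xi\approx1.0$.

When $\mu$ is a point mass, $\xi=0$ and the window is much smaller.

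**Theorem 4 (bounded window).** Fix $p=(p_1,\dots,p_k)$ with $k\ge2$ positive entries, and let $\mu=\delta_p$. Suppose either that the pile sizes are i.i.d. multinomial$(N,p)$, or that the cuts are deterministic with $k$ piles and $\|p^t-p\|_\infty\le1/\log N$. Assume that $C_\mu>\widetilde C_\mu$, or that $p_1$ or $p_k$ is a largest entry. The latter always holds for two piles. Then for $0<\varepsilon<1$,
$$t_{\rm mix}(\varepsilon)=\overline C_\mu\log N+\mathbf 1\{C_\mu=\widetilde C_\mu\}\,\frac{\log\log N}{2\psi(2)}+O_{p,\varepsilon}(1).$$

This covers exact bisections and all $\mathrm{Bin}(N,p)$ cuts. For two piles the critical case occurs at $\max_lp_l\approx0.72$ [Se]. We do not determine the profile inside the bounded window. For the vectors $p$ excluded from Theorem 4, Theorem 1 and Lemma 5.1 give $t_{\rm mix}=\overline C_\mu\log N+O(\log\log N)$.

**Credit and method.** The representation by sorted words and the use of ascent counts on cold spots are from [La]. The truncated second moment, expressed through edges shared by two independent copies, is from [Se]. The union bound over tests for random cuts is from [SSW].

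The main new step is Proposition 3.1. It treats the first few shuffles as a random two-colouring of the cards, which lets us estimate all shared edges at once, without an exploration process. For the lower bound we construct a small family of tests that does not depend on the cuts. Apart from textbook facts, the only outside input is the permanent inequality of [CLL].

## 2. Preliminaries

The letters $C,c$ denote positive constants. They are absolute except in the proofs of Theorems 3 and 4. We may assume $N$ is large. Write
$$R=k\log N,\qquad \langle g\rangle=\sqrt{1+g}.$$
The function $\psi_p$ is concave, $\psi_p(1)=0$, and $\psi_p'(q)$ is a weighted average of the numbers $\log(1/p_l)$. For $q\ge2$ we have
$$(q-1)h_p\le\psi_p(q)\le qh_p,\qquad h_p\le\psi_p'(q)\le2h_p.\tag{1}$$

In Sections 2–4 we condition on the cuts and discard empty piles. In each cut we fix one largest pile and call its digit *leading*.

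### The array model

Take an $N\times K$ array with independent columns. Column $t$ is a uniform arrangement of $Np^t_l$ copies of each digit $l$. Row $a$ is a word $S_a$.

For a word $x$ of length $|x|\le K$ put $\lambda_x=\prod_{t\le|x|}p^t_{x_t}$. The words of each length, in lexicographic order, tile $[0,N)$ by intervals $I_x$ of length $N\lambda_x$. The intervals with $|x|=K$ are called *cells*. Given the array, place points $U_a$ independently and uniformly in $I_{S_a}$.

Sort the points. Call $r\in[N-1]$ an *edge* if the points of ranks $r$ and $r+1$ lie in the same cell. The edge set $\mathcal E$ divides $[N]$ into consecutive *blocks*. Given $\mathcal E$, let $\sigma$ be uniform among the permutations that increase on every block.

Then $d(K)$ is the distance of $\sigma$ from uniform. Indeed, an inverse shuffle assigns the digits of one column to the cards and sorts them stably. Undoing shuffles $K,K-1,\dots,1$ therefore sorts the cards stably by their words. Given the number of rows carrying each word, the assignment of words to cards is uniform. So the resulting deck has the law of $\sigma$, and inversion preserves distance from uniform.

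Let $\rho(u)$ be the length of the cell containing $u$, with $\rho=0$ outside $[0,N)$. Put
$$w(J)=\int_J\rho,\qquad N_t=Ne^{-H_t},\qquad M=N_K=\max\rho,\qquad\Phi_t=e^{-(\Psi_K(2)-\Psi_t(2))}.$$
Thus $w(I_x)=|I_x|^2\Phi_{|x|}$. For $i\ge1$ let $J_i=\{g\ge0:i\le\langle g\rangle<i+1\}$, an interval of length $2i+1$. Define
$$W=\sup_{v\in[0,N],\ \pm}\ \sum_{i\ge1}\frac{w(v\pm J_i)^2}i .$$

### Four lemmas

**Lemma 2.1.** Condition on the positions of any set of rows, possibly empty. Let $D_0,\dots,D_r$ count the remaining points in disjoint sets, and let $\tilde g_i$ be their conditional means. Then, conditionally,
$$\mathbb E\exp\Big(2\sum_i\frac{|D_i-\tilde g_i|}{\langle\tilde g_i\rangle}\Big)\le C^{r+1}.$$

*Proof.* By [CLL, Theorem 1.1], a uniform permutation $\pi$ and nonnegative functions $f_a$ satisfy
$$\mathbb E\prod_af_a(\pi(a))\le\prod_a\big(\mathbb Ef_a(\pi(a))^2\big)^{1/2}.$$
The remaining rows again form an array with independent, uniformly arranged columns. Apply the inequality one column at a time, and use Jensen's inequality for the positions within cells. This gives
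$$\mathbb E\exp\sum_a\varphi(U_a)\le\prod_a\big(\mathbb Ee^{2\varphi(U_a)}\big)^{1/2}\le\exp\Big(\frac12\sum_a\mathbb E\big(e^{2\varphi(U_a)}-1\big)\Big).$$
Take $\varphi$ equal to $\varphi_i=\pm2/\langle\tilde g_i\rangle$ on the $i$th set and zero elsewhere. Then $\tilde g_i(e^{2\varphi_i}-1-2\varphi_i)\le C$. Sum over the $2^{r+1}$ choices of signs. ∎

**Lemma 2.2.** Let $m\le N/2$. If $x^1,\dots,x^m$ are words of length $K$, each with at most $n$ non-leading digits, then
$$\mathbb P(S_a=x^a\text{ for all }a\le m)\le(1-m/N)^{-mn}\prod_a\lambda_{x^a}.\tag2$$
A word with $\lambda_x\ge N^{-3}$ has at most $3\log_2N$ non-leading digits. Also,
$$\mathbb P(S_1=S_2=x)=\lambda_x^2\prod_t\Big(1-\frac{1/p^t_{x_t}-1}{N-1}\Big)\le\lambda_x^2.\tag3$$

*Proof.* In each column, first reveal the rows that are required to have the leading digit. For these rows, the conditional probability of the required digit $l$ is at most $p_l^t$. For the other rows it is at most $Np_l^t/(N-m)$. This gives (2). A non-leading digit has probability at most $1/2$, which gives the second claim. Formula (3) is a direct computation. ∎

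**Lemma 2.3.** Let $\alpha:[0,N)\to[0,1]$ be supported on cells $I_x$ with $\sum_t(1/p^t_{x_t}-1)\le\sqrt N$. Put
$$Y=\sum_{a\ne a'}\alpha(U_a)\mathbf 1\{S_a=S_{a'}\},\qquad\overline Y=\int\alpha\rho.$$
Then $\mathbb EY\le\overline Y$ and $\mathbb P(Y<\overline Y/2)\le C\big(N^{-1/2}+(1+M)/\overline Y\big)$.

*Proof.* By (3), $(1-CN^{-1/2})\overline Y\le\mathbb EY\le\overline Y$. The words involved have at most $\sqrt N$ non-leading digits. Split $Y^2$ according to whether the two pairs use four, three or two rows. By (2),
$$\mathbb EY^2\le(1+CN^{-1/2})\big(\overline Y^2+4M\overline Y+2\overline Y\big).$$
Apply Markov's inequality to $(Y-\overline Y)^2$. ∎

**Lemma 2.4.** Let $b:[N-1]\to(0,\infty)$ satisfy $|\log b(r+1)-\log b(r)|\le1/20$. Put $Z_b=\sum_rb(r)\epsilon_r$, where $\epsilon_r=\operatorname{sgn}(\sigma(r+1)-\sigma(r))$. Then
$$\mathbb E[Z_b\mid\mathcal E]\ge\frac15\sum_{r\in\mathcal E}b(r),\qquad\operatorname{Var}(Z_b\mid\mathcal E)\le3\|b\|_2^2.$$
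For a uniform permutation and $z>0$, $\mathbb P(Z_b\ge z\|b\|_2)\le2e^{-z^2/8}$.

*Proof.* Generate $\sigma$ by sorting independent uniform variables within each block. On edges, $\epsilon_r=1$. If the non-edge $r$ separates blocks of sizes $i$ and $j$, then
$$-\mathbb E[\epsilon_r\mid\mathcal E]=1-2\binom{i+j}i^{-1}\le\frac{\min(i-1,3)+\min(j-1,3)}3.$$
This needs checking only for $i+j\le4$.

Accordingly, charge $b(r)/3$ to each edge of these two blocks within distance $3$ of $r$. Each edge is charged at most twice, and $1-\frac23e^{3/20}>\frac15$. This proves the bound on the mean.

The sign at a non-edge is correlated only with the signs at the two neighbouring non-edges. This proves the variance bound. For a uniform permutation, apply Hoeffding's inequality to odd and even $r$ separately. ∎

## 3. The upper bound

Call the cut sequence *regular* if $K\le\log^2N$ and every pile has at least $N/\log N$ cards. Set $L=1$ for a regular sequence and $L=\log N$ otherwise.

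**Proposition 3.1.** Precede the $K$ shuffles by a two-pile shuffle whose piles both have at least $N/3$ cards. The resulting distance from uniform is at most $C(N^{-1/4}+L\sqrt W)$.

*Proof.* We may assume $L^2W$ is below a small absolute constant. Taking $v$ to be the left endpoint of a largest cell shows $W\ge M^2\min(M,3)^2$. Hence $M\le W^{1/4}$. By Cauchy–Schwarz, $w([0,N))\le C\sqrt{NW}\le\sqrt N$.

The extra shuffle gives each row one of two colours, with prescribed totals, independently of the points $U_a$. The edge set $\mathcal E$ is now the concatenation of sets $\mathcal E_1$ and $\mathcal E_2$, obtained by sorting the points of each colour separately.

Let $\mathcal G$ be the event that at most $N^{3/4}$ rows share a cell with another row, and that every such row has $\lambda_{S_a}\ge N^{-3}$. By (3) and Markov's inequality, $\mathbb P(\mathcal G^c)\le N^{-1/4}+N^{-1}$.

**Step 1: the second moment.** Let $\Gamma(\mathcal E)$ be the product of the factorials of the block sizes. Given $\mathcal E$, the density of $\sigma$ with respect to the uniform law is
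$$f_{\mathcal E}=\Gamma(\mathcal E)\,\mathbf 1\{\sigma\text{ increases on each block}\}.$$
For two edge sets,
$$\int f_{\mathcal E}f_{\mathcal E'}=\frac{\Gamma(\mathcal E)\Gamma(\mathcal E')}{\Gamma(\mathcal E\cup\mathcal E')}\le\Gamma(\mathcal E\cap\mathcal E').$$
To see the inequality, write $\Gamma$ as the product over $i\in[N]$ of the rank of $i$ within its block. The rank for $\mathcal E\cap\mathcal E'$ is the smaller of the two ranks, and the rank for $\mathcal E\cup\mathcal E'$ is at least the larger.

Let primes refer to an independent copy, and put $\Gamma_\nu=\Gamma(\mathcal E_\nu\cap\mathcal E_\nu')$ for $\nu=1,2$. The distance is at most $\mathbb P(\mathcal G^c)+\frac12\|\mathbb E[(f_{\mathcal E}-1)\mathbf 1_{\mathcal G}]\|_2$, and
$$\|\mathbb E[(f_{\mathcal E}-1)\mathbf 1_{\mathcal G}]\|_2^2\le\mathbb E[\Gamma_1\Gamma_2-1;\mathcal G\cap\mathcal G']\le\frac12\sum_\nu\mathbb E[\Gamma_\nu^2-1;\mathcal G\cap\mathcal G'].$$
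Fix a colour $\nu$, carried by $n$ rows. It suffices to bound its term by $CL^2W$.

**Step 2: matches.** Let $r\ge1$, $j_1,\dots,j_r\ge2$ and $m=\sum_ij_i\le N^{3/4}$. In each copy choose $m$ distinct *marked* rows, arranged in $r$ ordered lists of sizes $j_1,\dots,j_r$. Let $u_i$ and $u_i'$ be the positions of the first rows of the $i$th lists. Put $u_0=u_0'=0$ and $u_{r+1}=u_{r+1}'=N$. The choice is a *match* if the following hold.

(a) In each copy, the positions of the first rows increase with $i$, and each list lies in one cell of length at least $N^{-2}$.

(b) All marked rows have colour $\nu$. For $0\le i\le r$, the gaps $(u_i,u_{i+1})$ and $(u_i',u_{i+1}')$ contain equally many unmarked points of colour $\nu$.

Suppose $\mathcal G\cap\mathcal G'$ holds and $\Gamma_\nu>1$. In each copy, list in any order the rows that occupy each nontrivial block of $\mathcal E_\nu\cap\mathcal E_\nu'$. This produces $\Gamma_\nu^2$ different matches. So it suffices to bound the expected number of matches. We average over the colours, then over the unmarked points, then over the marked points.

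**Step 3: the colours.** Define
$$\kappa(g,g')=(\langle g\rangle\langle g'\rangle)^{-1/2}\exp\big(-|\langle g\rangle-\langle g'\rangle|/L\big).$$
If $X\sim\mathrm{Bin}(D,n/N)$ and $X'\sim\mathrm{Bin}(D',n/N)$ are independent, then
$$\mathbb P(X=X')\le C\kappa(D,D').\tag4$$
To prove this, assume $D\ge D'$ and tilt the law by $e^{-3(X-X')/\langle D\rangle}$. By Hoeffding's lemma, the normalising constant is at most $Ce^{-(D-D')/\langle D\rangle}\le Ce^{-(\langle D\rangle-\langle D'\rangle)}$. The tilted variables are independent binomials with success probabilities bounded away from $0$ and $1$. They agree with probability at most $C/\langle D\rangle$. This gives (4).

Let $D_i$ and $D_i'$ be the numbers of unmarked points, of either colour, in the $i$th gaps. Each colouring is an i.i.d. Bernoulli$(n/N)$ colouring conditioned on its total. The conditioning event has probability at least $c/\sqrt N$.

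If (b) holds, then some index $i_*$ has $D_{i_*},D_{i_*}'\ge(n-m)/(r+1)\ge N/(4r+4)$. Given the colour counts in the other gaps, the totals force both counts in gap $i_*$. Under the i.i.d. colourings, the forced values occur with probability at most $C(r+1)/N$. This cancels the factor $CN$ from the two conditionings. With (4) we get
$$\mathbb P\big(\text{(b)}\mid U,U'\big)\le C^r\sum_{i_*=0}^r\ \prod_{i\ne i_*}\kappa(D_i,D_i').\tag5$$

**Step 4: the unmarked points.** Condition on marked positions satisfying (a). Put $g_i=u_{i+1}-u_i$ and $z_i=|\langle D_i\rangle-\langle g_i\rangle|$, and likewise in the second copy. Since $\langle g_i\rangle/\langle D_i\rangle\le1+z_i\le Le^{z_i/L}$,
$$\kappa(D_i,D_i')\le L\,\kappa(g_i,g_i')\,e^{2(z_i+z_i')/L}.\tag6$$
We claim that, conditionally,
$$\mathbb E\exp\Big(\frac2L\sum_iz_i\Big)\le C^m.\tag7$$
Let $\tilde g_i$ be the conditional mean of $D_i$. Then
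$$z_i\le\frac{|D_i-\tilde g_i|}{\langle\tilde g_i\rangle}+\frac{|\tilde g_i-g_i|}{\langle g_i\rangle}.$$
By Lemma 2.1, it remains to show that $\sum_i|\tilde g_i-g_i|/\langle g_i\rangle\le CmL$.

Let $\tilde p^t$ be the digit frequencies among the unmarked rows, and put $\tilde\lambda_x=\prod_t\tilde p^t_{x_t}$. The unmarked points have intensity $\zeta=(1-m/N)\tilde\lambda_x/\lambda_x$ on the cell $I_x$. If $x^1,\dots,x^m$ are the marked words, then
$$\|\tilde p^t-p^t\|_1\le\frac2{N-m}\sum_a\big(1-p^t_{x^a_t}\big),\qquad\sum_t\big(1-p^t_{x^a_t}\big)\le\log\frac1{\lambda_{x^a}}\le3\log N.$$
Therefore
$$\sum_i|\tilde g_i-g_i|\le\|\zeta-1\|_1\le m+N\sum_t\|\tilde p^t-p^t\|_1\le Cm\log N.$$
This suffices when $L=\log N$.

For a regular sequence, $|\tilde p_l^t/p_l^t-1|\le2m\log N/N$, whatever the marked words are. Hence
$$\|\zeta-1\|_\infty\le Cm\log^3N/N.\tag8$$
Since $r\le N^{3/4}$, it follows that
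$$\sum_i\frac{|\tilde g_i-g_i|}{\langle g_i\rangle}\le\|\zeta-1\|_\infty\sqrt{(r+1)N}\le Cm.$$
This proves (7).

**Step 5: the marked points.** Sum over the at most $N^m$ choices of marked rows in one copy. By (2), the intensity of $(u_1,\dots,u_r)$ subject to (a) is at most
$$2^m\prod_i\rho(u_i)^{j_i-1}\le2^mM^{m-2r}\prod_i\rho(u_i).$$
By (5)–(7), the expected number of matches with given $j_1,\dots,j_r$ is at most
$$C^mL^rM^{2(m-2r)}\sum_{i_*}\int\prod_{i=1}^r\rho(u_i)\rho(u_i')\prod_{i\ne i_*}\kappa(g_i,g_i')\,du\,du',$$
where $u$ and $u'$ range over increasing sequences.

Removing the factor $i_*$ leaves two chains of variables, one attached to $0$ and one attached to $N$. Integrate out the pairs $(u_i,u_i')$, starting from the free ends of the chains. Each integration has the form
$$\iint_{g,g'\ge0}\rho(v\pm g)\rho(v'\pm g')\kappa(g,g')\,dg\,dg'\le e\sum_{i,i'}\frac{w(v\pm J_i)}{\sqrt i}\,\frac{w(v'\pm J_{i'})}{\sqrt{i'}}\,e^{-|i-i'|/L}.$$
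By Cauchy–Schwarz, the right side is at most $CLW$.

Since $M$ is small, the sums over $j_i\ge2$ converge geometrically. The expected number of matches is therefore at most $\sum_{r\ge1}(CL^2W)^r\le CL^2W$. ∎

The extra shuffle can be supplied by the beginning of the sequence itself.

**Corollary 3.2.** Suppose $T\le K$ and $H_T\ge\log12$. Then $d(K)\le C(N^{-1/4}+L\sqrt W)$, where $L$ and $W$ are computed from $p^{T+1},\dots,p^K$.

*Proof.* The intervals $I_x$ with $|x|=T$ have length at most $N/12$. So one of their endpoints lies within $N/24$ of $N/2$. By Lemma 2.1, the number $n$ of points to its left lies in $[N/3,2N/3]$ with probability at least $1-Ce^{-c\sqrt N}$.

Condition on the number of rows with each prefix of length $T$. The inverse of the first $T$ shuffles is then a single inverse shuffle with those pile sizes. It can be performed as an inverse shuffle with pile sizes $(n,N-n)$, followed by independent rearrangements of the top $n$ and bottom $N-n$ positions. These rearrangements cannot increase the distance from uniform. Apply Proposition 3.1. ∎

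**Lemma 3.3.** If the cuts are $k$-admissible and $M\le1$, then $W\le R^Ce^F$.

*Proof.* Split the sum defining $W$ into ranges $\ell\le i<2\ell$, where $\ell$ is a power of two with $\ell^2\le N+1$. There are $O(\log N)$ ranges. In one range the intervals $v\pm J_i$ have lengths in $[2\ell,4\ell]$, and their union $Q$ has length $3\ell^2$.

Let $\mathcal S$ be any set of words whose intervals partition $[0,N)$ and have length at most $\ell$. Each such interval meets at most two of the $v\pm J_i$. Those meeting a given $v\pm J_i$ have total length at most $6\ell$. Cauchy–Schwarz gives
$$\sum_{\ell\le i<2\ell}\frac{w(v\pm J_i)^2}i\le12\sum_{x\in\mathcal S:\ I_x\cap Q\ne\emptyset}|I_x|^3\Phi_{|x|}^2.\tag9$$

Define *checkpoints* as follows. Put $t_0=0$. Let $t_{j+1}$ be the first $t$ with $H_t\ge H_{t_j}+1$, or $K$ if there is none. Between consecutive checkpoints $H$ increases by at most $\log(ek)$.

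Consider the tree of words whose lengths are checkpoints. For $s\ge1$, let $\mathcal S(s)$ consist of the first word on each branch with $|I_x|\le s$. Since $M\le1$, these words give a partition of $[0,N)$. They use only the first $\log N+2$ checkpoints.

Take $\mathcal S=\mathcal S(\ell)$ in (9). Every $x\in\mathcal S(\ell)$ has a prefix $z\in\mathcal S(\ell^2)$; put $m=|z|$. Either $z$ is empty or the interval of its parent is longer than $\ell^2$. In both cases $\ell^2\le ekN_m$. The intervals $I_z$ that meet $Q$ have total length at most $5\ell^2$.

For a given $m$, the words with $x=z$ contribute at most
$$5\ell^4\Phi_m^2\le5(ek)^4e^{F(m,m,q)}$$
to the last sum in (9), for every $q\in[3,4]$.

For any other $x$, let $y$ be its parent and put $\tau=|y|\ge m$. Then $|I_y|>\ell$. By (1), $\Phi_{|x|}\le(ek)^2\Phi_\tau$. So all the children of $y$ together contribute at most $(ek)^4\ell^{3-q}|I_y|^q\Phi_\tau^2$. For given $(m,\tau)$, the total is at most
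$$(ek)^4\ell^{3-q}\Phi_\tau^2\,e^{-(\Psi_\tau(q)-\Psi_m(q))}\sum_z|I_z|^q\le5(ek)^8e^{F(m,\tau,q)}.$$
Here we used $\sum_z|I_z|^q\le5\ell^{2q}$. Minimise over $q$ and sum over the $O(\log^2N)$ pairs $(m,\tau)$. ∎

**Proof of the upper bound in Theorem 1.** Condition on cuts with $F\le-\Delta$. The term $m=\tau=K$ shows $M\le e^{-2\Delta/7}$. Let $T$ be the first time with $H_T\ge\log12$. Then $H_T\le\log(12k)$.

Deleting the first $T$ cuts multiplies $M$ by at most $12k$ and increases $F$ by at most $\frac72\log(12k)$. For large $A$, Corollary 3.2 and Lemma 3.3 bound the conditional distance by
$$CN^{-1/4}+R^Ce^{-\Delta/2}\le A/\log N.$$
Average over the cuts, using the convexity of total variation distance. ∎

## 4. The lower bound

We first record an elementary local estimate.

**Lemma 4.1.** Let $X$ be a sum of at most $n$ independent centred variables, each taking values in an interval of length $B$. Then $\mathbb P(|X|\le B)\ge(n+1)^{-3}$.

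*Proof.* Markov's inequality for $nB\pm X$ shows that $\mathbb P(X\le B)$ and $\mathbb P(X\ge-B)$ are both at least $1/(n+1)$. Let $X'$ be an independent copy of $X$. Pass from $X$ to $X'$ by replacing one summand at a time. This gives at most $n+1$ sums, each distributed as $X$, and consecutive sums differ by at most $B$. On the event $\{X\le B,\ X'\ge-B\}$, one of them lies in $[-B,B]$. ∎

**Proof of the lower bound in Theorem 1.** Fix cuts with $F\ge\Delta$. Taking $q=3$ and using (1) gives $F\le3\log N-2H_K$. Hence $H_K\le R$. Also $R\le N^{1/100}$ if $A\ge300$.

**Step 1: reduction.** We construct a family $\mathcal V$ of nonempty subsets of $[N-1]$, depending only on $N$ and $k$, with $\log|\mathcal V|\le R^{14}$. We show that, with probability at least $1-C/R$,
$$\text{some }V\in\mathcal V\text{ satisfies }|\mathcal E\cap V|\ge R^9\sqrt{|V|}.\tag{10}$$

To see that this suffices, put $b_V(r)=e^{-\operatorname{dist}(r,V)/20}$. Then $\|b_V\|_2^2\le C|V|$. Let $\mathcal T$ be the set of permutations for which $Z_{b_V}\ge R^8\|b_V\|_2$ for some $V\in\mathcal V$.

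By Lemma 2.4, the uniform measure of $\mathcal T$ is at most $2\exp(R^{14}-R^{16}/8)$. By (10), Lemma 2.4 and Chebyshev's inequality, $\mathbb P(\sigma\in\mathcal T)\ge1-C/R$. Since $\mathcal T$ does not depend on the cuts, averaging over them gives the theorem.

Let $\mathcal G$ now be the event that every interval $J\subset[0,N)$ contains between $|J|-R^2\langle|J|\rangle$ and $|J|+R^2\langle|J|\rangle$ points. Lemma 2.1 and a union bound over intervals with integer endpoints give $\mathbb P(\mathcal G^c)\le1/N$.

We put all intervals in $\mathcal V$. If $M\ge R^{20}$, then on $\mathcal G$ a largest cell produces an interval of at least $M/2$ edges, and (10) holds. So assume $M<R^{20}$. On $\mathcal G$, every cell then contains at most $2R^{20}$ points.

**Step 2: discarding small piles.** Put $\delta=R^{-5}$. Call digit $l$ *heavy* at time $t$ if $p^t_l\ge\delta$. Call a word heavy if all its digits are. Leading digits are heavy.

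Let $q\in[2,4]$. The digits that are not heavy contribute at most $\delta h_{p^t}$ to $\sum_l(p_l^t)^q$, while the heavy digits contribute at least $k^{-4}$. So restricting a product of these sums, over any set of times, to heavy digits loses a factor of at most
$$\exp(\delta k^4H_K)\le e.\tag{11}$$

Call $t$ *branching* if it has at least two heavy digits. Such a time has $h_{p^t}\ge\delta$. So there are at most $n=\lceil R^6\rceil$ branching times. Every heavy word satisfies
$$\sum_t(1/p^t_{x_t}-1)\le(H_K+n)/\delta\le\sqrt N,$$
as Lemma 2.3 requires.

**Step 3: finding the cold spots.** Let $(m,\tau)$ attain the maximum defining $F$, and put $\ell=\sqrt{N_m}$. We have $\ell\ge1$ because $0\le F\le3\log N_m$. Let $y$ be the word of length $m$ with all digits leading, so that $|I_y|=\ell^2$. Let $\mathcal P$ be the set of heavy words of length $\tau$ that extend $y$. Put
$$X(x)=\log(|I_x|/\ell),\qquad \Xi(q)=\ell^3\sum_{x\in\mathcal P}e^{qX(x)}.$$
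By (11), $\Xi(q)\Phi_\tau^2\ge e^{F(m,\tau,q)-1}\ge e^{F-1}$ for every $q\in[3,4]$.

Let $q$ minimise $\Xi$ on $[3,4]$. Give $\mathcal P$ the probability measure $\mathbb Q$ proportional to $e^{qX}$. Under $\mathbb Q$ the digits are independent, and the mean of $X$ is $\overline X=(\log\Xi)'(q)$.

The function $\varphi(z)=\min\{(3-q)z,(4-q)z\}$ is 1-Lipschitz. Moreover $\varphi(\overline X)=0$. Indeed, $\overline X=0$ if $3<q<4$, while $\overline X\ge0$ if $q=3$ and $\overline X\le0$ if $q=4$.

Only branching times contribute to $X-\overline X$. So Lemma 4.1 applies with $B=\log(1/\delta)$, and
$$\sum_{x\in\mathcal P}\frac{|I_x|^4}{\max(|I_x|,\ell)}=\Xi(q)\,\mathbb E_{\mathbb Q}e^{\varphi(X)}\ge\delta(n+1)^{-3}\,\Xi(q).$$

Give $x$ the integer *label* $\sum_t\lfloor n\log(1/p^t_{x_t})\rfloor$, where the sum is over the branching times in $(m,\tau]$. There are at most $R^{14}$ labels. Words with the same label have interval lengths within a factor $e$ of each other. So there is a label class $\mathcal P_0$, with lengths in some range $[s/e,s]$, such that
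$$\frac{|\mathcal P_0|\,s^4\,\Phi_\tau^2}{s+\ell}\ge R^{-C}e^F.\tag{12}$$

**Step 4: describing the cold spots with few integers.** Split $(m,\tau]$ into at most $n$ consecutive stretches, each containing at most one branching time. Each stretch has at most $R^5$ heavy subwords. A subword corresponds to an increasing affine map of $[0,1]$ onto a subinterval. The interval $I_x-\min I_y$ is $N_m$ times the image of $[0,1)$ under the composition of these maps.

Round the values of each map at $0$ and $1$ down to multiples of $N^{-2}$, and round $N_m$ down to an integer. All the maps, rounded or not, are 1-Lipschitz maps of $[0,1]$ into itself. So we obtain intervals $\hat I_x$ whose endpoints are within $1+n/N\le2$ of those of $I_x-\min I_y$.

Let $o$ be the number of points to the left of $I_y$. Let $V$ be the set of $r\in[N-1]$ within distance $3R^2\lceil\ell\rceil$ of $\bigcup_{x\in\mathcal P_0}(o+\hat I_x)$. The set $V$ is determined by:

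- the number of stretches and the number of heavy subwords in each;
- the rounded endpoints and the label contribution of each subword;
- the chosen label, $\lfloor N_m\rfloor$, $\lceil\ell\rceil$ and $o$.

This is a list of at most $R^{12}$ integers in $[0,N^2]$. Let $\mathcal V$ consist of all intervals and all nonempty sets described by such lists. Then $\log|\mathcal V|\le R^{14}$.

**Step 5: counting edges.** On $\mathcal G$, a point at $u\in I_y$ has rank within $\sqrt2R^2\ell$ of $o+u-\min I_y$. So $V$ contains every edge produced by a cell inside $\bigcup_{x\in\mathcal P_0}I_x$. Also $|V|\le CR^2|\mathcal P_0|(s+\ell)$.

Apply Lemma 2.3 with $\alpha$ the indicator of the heavy cells inside this union. By (11), $\overline Y\ge e^{-3}|\mathcal P_0|s^2\Phi_\tau$. By (12),
$$\overline Y^2\ge R^{-C}e^F\max(|V|,1)\ge R^{A-C}\max(|V|,1).$$
For large $A$, Lemma 2.3 gives $Y\ge\overline Y/2$ with probability at least $1-C/R$.

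A cell with $j\ge1$ points produces $j(j-1)$ ordered pairs and $j-1$ edges. So on $\mathcal G$ we have $|\mathcal E\cap V|\ge Y/(2R^{20})$. For large $A$ this proves (10), and completes the proof of Theorem 1. ∎

**Remark.** Appending a cut $p$ decreases $F$ by at least $2h_p$. To see this, compare the term $(m,\tau)$ for $K+1$ cuts with the term $(m\wedge K,\tau\wedge K)$ for $K$ cuts, and use (1). So for *every* deterministic sequence of $k$-admissible cuts, the transition from $d\approx1$ to $d\approx0$ takes place while $H_K$ increases by $O(\log(k\log N))$.

## 5. Proofs of Theorems 2 and 3

Let $\mu$ be a law on probability vectors with $h_p\le\log k$. By (1),
$$1\le h\overline C_\mu\le7/4,\qquad a_\mu\le\widetilde C_\mu/2.$$
Put $G_t(q)=\Psi_t(q)-t\psi(q)$, and define
$$\mathcal D=\max_{t\le K}\Big(|H_t-th|+\sup_{2\le q\le4}|G_t(q)|\Big),\qquad\chi=\log N-K/\overline C_\mu.$$

**Lemma 5.1.** We have $F\le\gamma\chi+C\mathcal D$. If $0\le\chi\le\frac12\log N$, then $F\ge3\chi-C(\mathcal D+\log k)$.

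*Proof.* Up to an error $C\mathcal D$, the quantity $F(m,\tau,q)$ equals
$$\frac{3+q}2(\log N-mh)-(\tau-m)\psi(q)-2(K-\tau)\psi(2).\tag{13}$$
At $q=\theta$ this is $\gamma\big(\log N-m/\widetilde C_\mu-(K-m)/C_\mu\big)\le\gamma\chi$. This proves the upper bound.

For the lower bound, first suppose $\overline C_\mu=\widetilde C_\mu$. Take $m=\tau=K$. Then (13) equals $\frac{3+q}2\chi\ge3\chi$.

Otherwise take $m=0$ and $\tau=a_\mu\log N\le K$. Then (13) is convex in $q$ and has zero derivative at $\theta$. So its minimum is $\gamma\chi\ge3\chi$. Rounding $\tau$ down costs $O(\log k)$. ∎

Under the hypothesis of [SSW], with $K\asymp\log N$, we have $\mathcal D=o(\log N)$ in probability. This is because $h_p$ and $\psi_p(q)$ are uniformly continuous for $p$ in the simplex and $q\in[2,4]$. So Theorem 1 and Lemma 5.1 recover the theorem of [SSW].

**Proof of Theorem 2.** For independent cuts, $d(K)$ is non-increasing. By enlarging $A'$, we may assume
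$$A_1\sqrt{\log k/\log N}\le\eta\le1/4,$$
where $A_1$ is a large absolute constant. We may also take $K=\lceil(1+\eta)\overline C_\mu\log N\rceil$ or $K=\lfloor(1-\eta)\overline C_\mu\log N\rfloor$.

The processes $H_t-th$, $G_t(2)$ and $G_t'(q)$ are centred random walks. By (1), their steps have variance at most $4\mathbb Eh_p^2\le4h\log k$. Also $\sup_q|G_t(q)|\le|G_t(2)|+\int_2^4|G_t'(q)|\,dq$. Doob's inequality gives
$$\mathbb E\mathcal D\le C\sqrt{Kh\log k}\le C\sqrt{\log N\log k}.$$

Since $\Delta+\log k\le C\sqrt{\log N\log k}$, Lemma 5.1 gives $F\le-\Delta$ for the first value of $K$ and $F\ge\Delta$ for the second, unless $\mathcal D\ge c\eta\log N$. Markov's inequality and Theorem 1 finish the proof. ∎

**Proof of Theorem 3.** Let $K=\lfloor\overline C_\mu\log N+s\sqrt{\log N}\rfloor$. We have $\Delta=o(\sqrt{\log N})$. By Theorem 1, it suffices to determine the sign of $F$ on the scale $\sqrt{\log N}$.

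The functions $h_p$ and $\psi_p(q)$ are Lipschitz in $p$, uniformly for $q\in[2,4]$. So coupling the cuts with i.i.d. samples from $\mu$ changes $F$ by $o(\sqrt{\log N})$ in probability. We compute $F$ with these samples.

By Cauchy–Schwarz, $\psi_p(3)\le2\psi_p(2)$, with equality exactly when $p$ is uniform on its support. Suppose first that $\theta=3$. Then $\psi_p(q)=(q-1)h_p$ almost surely. Consequently $\mathcal I=\{0\}$, $B_2=B_3$ and $F=3\log N-2H_K$. The claim follows from the central limit theorem.

Now suppose $3<\theta<4$. With positive probability $p$ is not uniform on its support, so $\psi$ is strictly concave. Put $\Lambda=K/\overline C_\mu$. Then $\log N=\Lambda-(s/\overline C_\mu+o(1))\sqrt\Lambda$. With $v=m/\Lambda$ and $u=\tau/\Lambda$, write
$$F(m,\tau,q)=\Lambda f(v,u,q)+\sqrt\Lambda\,g_N(v,u,q),$$
where
$$f(v,u,q)=\frac{3+q}2(1-hv)-(u-v)\psi(q)-2(\overline C_\mu-u)\psi(2).$$
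Extend $g_N$ to $0\le v\le u\le\overline C_\mu$ by interpolating the random walks linearly.

Donsker's theorem gives joint convergence of the processes $g_N(\cdot,\cdot,q)$ for any finite set of $q$. Moreover,
$$\max_t|G_t(q)-G_t(q')|^2\le|q-q'|\int_2^4\max_tG_t'(z)^2\,dz,$$
and the integral has mean $O(\Lambda)$ by Doob's inequality. So $g_N$ converges in law, in the uniform norm, to a continuous process $g$. By Skorokhod's theorem we may take the convergence to be almost sure. By the symmetry of Brownian motion,
$$G:=\max_{v\in\mathcal I}g(v,u(v),\theta)\ \overset{d}=\ \frac\gamma{\overline C_\mu}(\xi-s).$$
It suffices to show that $\limsup F/\sqrt\Lambda<0$ on $\{G<0\}$ and that $\liminf F/\sqrt\Lambda>0$ on $\{G>0\}$.

For the first statement, note that
$$f(v,u,\theta)=\gamma\big(1-v/\widetilde C_\mu-(\overline C_\mu-v)/C_\mu\big)\le0,$$
with equality exactly when $v\in\mathcal I$. Also $\partial_qf(v,u,\theta)=0$ exactly when $u=u(v)$. Since $\theta$ is interior to $[3,4]$, we have $\min_qf(v,u,q)<0$ off the compact set $\{(v,u(v)):v\in\mathcal I\}$. Pairs $(v,u)$ outside any fixed neighbourhood of this set contribute at most $-c\Lambda$ to $F$. Inside the neighbourhood, take $q=\theta$. Shrinking the neighbourhood gives $\limsup F/\sqrt\Lambda\le G$.

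For the second statement, suppose $G>0$ is attained at $v\in\mathcal I$.

If $v=\widetilde C_\mu$, then $u(v)=v=\overline C_\mu$. In this case $f(v,v,q)=0$ and $g(v,v,q)=\frac{3+q}{2\gamma}G>0$ for every $q$. Take $m=\tau=K$.

Otherwise $v<u(v)\le\overline C_\mu$. Then $f(v,u(v),\cdot)$ is strictly convex, with minimum $0$ at $\theta$. Take $m=\lfloor v\Lambda\rfloor$ and $\tau=\lfloor u(v)\Lambda\rfloor$. Rounding changes $\Lambda f$ by $O(1)$, so $\liminf F/\sqrt\Lambda\ge G$.

The two variance formulas follow from the independence of Brownian increments. ∎

## 6. Proof of Theorem 4

Constants may now depend on $p$. Put
$$\beta=\psi(\theta)=2\psi(2),\qquad\omega=\widetilde C_\mu/C_\mu,\qquad t_*=\overline C_\mu\log N+\mathbf 1\{\omega=1\}\,\beta^{-1}\log\log N.$$
We must show that $d(K)\to0$ whenever $K-t_*\to\infty$, and that $d(K)\to1$ whenever $K-t_*\to-\infty$. By monotonicity we may assume $|K-t_*|=o(\log\log N)$.

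Suppose $\|p^t-p\|_\infty\le1/\log N$ for all $t$. Since $K=O(\log N)$, every $\lambda_x$ and $\Phi_t$ is within a constant factor of its value for $p^t\equiv p$. In particular,
$$\Phi_t^2\asymp e^{-\beta(K-t)},\qquad M\asymp Ne^{-hK}.$$

We now use the tree of all words. For $M\le s\le N+1$, let $\mathcal S(s)$ consist of the first word on each branch with $|I_x|\le s$. These words have $|I_x|\asymp s$.

Let $I_z$ be a union of intervals from $\mathcal S(\ell)$. Since $(p_l^\theta e^\beta)_l$ is a probability vector,
$$\sum_{x\in\mathcal S(\ell):\ I_x\subset I_z}|I_x|^\theta e^{\beta|x|}\asymp|I_z|^\theta e^{\beta|z|}.$$
If also $|I_z|\asymp\ell^2$, it follows that
$$\sum_{x\in\mathcal S(\ell):\ I_x\subset I_z}|I_x|^3\Phi_{|x|}^2\asymp\ell^{2\gamma}e^{-\beta(K-|z|)}.\tag{14}$$

### Upper bound

Multinomial cuts satisfy the deterministic hypothesis with probability $1-o(1)$, so we may condition on them. Apply Corollary 3.2 with $T=O(1)$. The remaining sequence is regular, so $L=1$. It also has $M\to0$.

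Use (9) with $\mathcal S=\mathcal S(\ell)$. The interval $Q$ meets $O(1)$ intervals $I_z$ with $z\in\mathcal S(\ell^2)$. Each of these has $|z|\le\widetilde C_\mu\log(N/\ell^2)+O(1)$. Since $\beta\widetilde C_\mu=\gamma\omega$, estimate (14) gives
$$W\le Ce^{-\beta K}\sum_\ell\ell^{2\gamma}(N/\ell^2)^{\gamma\omega},$$
where $\ell$ runs over the powers of two with $\ell^2\le N+1$.

The sum has order $N^\gamma$ if $\omega<1$, order $N^{\gamma\omega}$ if $\omega>1$, and order $N^\gamma\log N$ if $\omega=1$. In each case $W\le Ce^{-\beta(K-t_*)}\to0$. Hence $d(K)\to0$.

### Lower bound

For multinomial cuts we do not condition on the cuts. The array then has i.i.d. entries with law $p$, and we build the intervals $I_x$ from $p$ itself. The representation of $\sigma$ is unchanged. Lemmas 2.1, 2.3, 2.4 and the bound (8) remain valid, since the rows are now independent.

If $\omega\ge1$, we may assume that $p_1$ is a largest entry, by reversing the deck.

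Suppose $\omega>1$. The first cell has length of order $Ne^{-hK}\to\infty$. By Lemma 2.1, with probability tending to one $\sigma$ begins with an increasing run of some deterministic length $j_N\to\infty$. A uniform permutation does so with probability $1/j_N!$. Hence $d(K)\to1$.

Now suppose $\omega\le1$. Then $M\to0$. We first show that
$$W_0:=\sum_i\frac{w(J_i)^2}i\longrightarrow\infty.$$
For $m\ge0$ with $p_1^m\ge N^{-1/2}$, let $z_m$ be the word consisting of $m$ ones followed by a two. Put $\ell_m^2=\min I_{z_m}$. The intervals $I_{z_m}$ are disjoint, and $\ell_m^2\asymp|I_{z_m}|\asymp Np_1^m$.

Each $I_x\subset I_{z_m}$ with $x\in\mathcal S(\ell_m)$ meets at most two of the $J_i$, and these have $i\asymp\ell_m$. The square of a sum of nonnegative terms is at least the sum of their squares. So (14) gives
$$W_0\ge c\sum_m\frac1{\ell_m}\sum_{x\in\mathcal S(\ell_m):\ I_x\subset I_{z_m}}w(I_x)^2\ge cN^\gamma e^{-\beta K}\sum_m\big(p_1^\gamma e^\beta\big)^m.$$
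If $\omega<1$, keep only the term $m=0$. If $\omega=1$, then $p_1^\gamma e^\beta=1$, and the number of terms has order $\log N$. In both cases $W_0\ge ce^{\beta(t_*-K)}\to\infty$.

We now build a test. Put $\alpha_i=w(J_i)/i\le3M\le1$, and let $\alpha$ equal $\alpha_i$ on $J_i$. Then $\int\alpha\rho=W_0$. Define
$$b(r)=\sum_i\alpha_i\,e^{-|\langle r\rangle-i|/10}.$$
This weight satisfies the hypothesis of Lemma 2.4. By Cauchy–Schwarz,
$$\|b\|_2^2\le C\sum_ii\,\alpha_i^2=CW_0.$$

Give weight $\alpha(U_a)$ to each ordered pair $(a,a')$ of distinct rows in the same cell. By Lemma 2.3, the total weight has mean at most $W_0$, and it is at least $W_0/2$ with probability tending to one.

For such a pair, let $D$ be the number of other points to the left of $U_a$. Call the pair *bad* if its cell contains a third point, or if $|\langle D\rangle-\langle U_a\rangle|>\log W_0$. Condition on the positions of the two rows. By (8) with two marked rows and by Lemma 2.1, the pair is bad with probability at most $2M+C/W_0=o(1)$. By Markov's inequality, the good pairs have total weight at least $W_0/4$ with probability tending to one.

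A good pair with $U_a\in J_i$ produces the edge $r=D+1$, and $|\langle r\rangle-i|\le\log W_0+2$. Hence $b(r)\ge cW_0^{-1/10}\alpha_i$. Each edge comes from at most two good pairs. So, with probability tending to one,
$$\sum_{r\in\mathcal E}b(r)\ge cW_0^{9/10}.$$
By Lemma 2.4, the event $\{Z_b\ge W_0^{3/4}\}$ has probability tending to one for $\sigma$, and tending to zero for a uniform permutation. Hence $d(K)\to1$. ∎

**Remark.** For fixed $k$, the margin $\Delta\asymp\log\log N$ in Theorem 1 has the optimal order. Take a critical two-pile vector $p$, rounded to a deterministic cut, and let $K=\lfloor\overline C_\mu\log N+(2\beta)^{-1}\log\log N\rfloor$. Lemma 5.1 gives $F\le-\frac12\log\log N+O(1)$, while Theorem 4 gives $d(K)\to1$.

## References

[ADS] S. Assaf, P. Diaconis and K. Soundararajan, *Riffle shuffles with biased cuts*, arXiv:1112.2650.

[BD] D. Bayer and P. Diaconis, *Trailing the dovetail shuffle to its lair*, Ann. Appl. Probab. 2 (1992), 294–313.

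[CLL] E. Carlen, E. H. Lieb and M. Loss, *An inequality of Hadamard type for permanents*, Methods Appl. Anal. 13 (2006); arXiv:math/0508096.

[CS] G.-Y. Chen and L. Saloff-Coste, *The cutoff phenomenon for randomized riffle shuffles*, Random Structures Algorithms 32 (2008); arXiv:math/0701827.

[DFP] P. Diaconis, J. A. Fill and J. Pitman, *Analysis of top to random shuffles*, Combin. Probab. Comput. 1 (1992), 135–155.

[Fe] I. Z. Feng, *Cutoff profiles for colored top-m-to-random shuffles with growing block size*, arXiv:2606.29530.

[FN] P. E. Francis and E. Nestoridi, *Limit profiles for separation distance*, arXiv:2605.19084.

[La] S. P. Lalley, *On the rate of mixing for p-shuffles*, Ann. Appl. Probab. 10 (2000), 1302–1321.

[Se] M. Sellke, *Cutoff for the asymmetric riffle shuffle*, Ann. Probab. 50 (2022), 2244–2287.

[SSW] M. Sellke, J. Shi and J. Wang, *Universality of cutoff for riffle shuffling*, arXiv:2510.22783.
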